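\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,array,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}\newcommand{\zer}{\mathbf{0}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\F}{\mathbb{F}}
\newcommand{\smc}[1]{\textnormal{\textsc{#1}}}
\newcommand{\sym}{\smc{Sym}}\newcommand{\alt}{\smc{Alt}}
\newcommand{\SL}{\smc{SL}}
\newcommand{\fib}{\smc{Fib}}\newcommand{\luc}{\smc{Luc}}
\newcommand{\LG}{\smc{LG}}\newcommand{\FG}{\smc{FG}}
\newcommand{\no}{\mathsf{N}}
\newcommand{\tg}[1]{\texttt{#1}}

\begin{document}

\title[Walls and dynamics groups]{Walls and dynamics groups of
  asynchronous cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
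  Macauley, McCammond and Mortveit determined the periodic states and
  described the dynamics groups of the $104$ elementary cellular
  automaton rules whose periodic states do not depend on the order of
  sequential updating. We give a short proof of their classification
  from the definitions. One observation about two-letter words
  controls all of the noninvertible rules and yields the subdirect
  product decompositions, and one change of coordinates identifies the
  groups of both parity rules. No Coxeter theory is needed, and the
  order independence of the $104$ rules is a consequence of the proof.
  Two orbit counts are corrected along the way.
\end{abstract}

\maketitle

When the cells of a finite cellular automaton are updated one at a
time, its periodic states usually depend on the order of the updates.
The rules for which they do not are called $\pi$-independent. The
updates of such a rule generate a group of permutations of the periodic
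states, known as its dynamics group~\cite{HMR}. Macauley, McCammond and
Mortveit found that $104$ elementary rules on a circle are
$\pi$-independent~\cite{MMM08}, and they went on to classify the
periodic states and dynamics groups of these rules~\cite{MMM11}. This
classification is our Theorem~\ref{thm:main}.

The original proof draws on several sources. It takes
$\pi$-independence from~\cite{MMM08}, along with five lemmas of that
article which account for the trivial groups. It reaches seven further
rules through a general construction of invertible systems. For the
parity rules $150$ and $105$ it maps an affine Coxeter group onto the
dynamics group, constructs a further map to the symmetric group (with
details omitted for rule $105$), and decides which translations act
trivially. We replace all of this with two observations. First, for
each noninvertible rule there is a two-letter word, its \emph{wall
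word}, that is either never created or never destroyed. Along a
periodic trajectory the walls therefore stand still, and this leaves
only one kind of move. Second, in suitable coordinates the updates of
the parity rules are visibly generators of the required semidirect
product, so that the group and its orbits can be read off together.

Several ingredients come from earlier work. Monotone quantities are the
basis of the potential function arguments in~\cite{MMM08}, and counts
of short subwords are used for random updating in~\cite{FMST}. The
invariant subwords of rules $156$ and $201$, the resulting product
decompositions, and the comparison of seven other rules with these two
are due to~\cite{MMM11}; we only treat them simultaneously. The term
``wall'' is used for such subwords in~\cite{DGRS24}, and convergence
under sequential updating is studied further in~\cite{DGRS25}. That
rule $150$ permutes the gaps between cells is observed in~\cite{MMM11}.
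Its group, acting by the transposed matrices, is the edge-flipping
group of a cycle, which Huang and Weng~\cite{HW} computed by embedding
it in a semidirect product, and its orbits were found by
Evenor~\cite{Ev}. Our calculation is close to these in spirit, with a
twist in the coordinates that brings in rule $105$.

Section~\ref{sec:aca} states the classification and
Section~\ref{sec:walls} introduces walls. The proof occupies
Sections~\ref{sec:trivial}, \ref{sec:invertible} and~\ref{sec:seven},
which establish Tables~\ref{tbl:trivial}, \ref{tbl:invertible}
and~\ref{tbl:seven} in turn.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asynchronous Cellular Automata}\label{sec:aca}

Throughout, $n\geq4$ and the vertices $1,\ldots,n$ are arranged on a
circle. A \emph{state} is a vector $\y\in\F_2^n$, read as a cyclic
word, and the constant states are $\zer$ and $\one$. Our notation
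follows~\cite{MMM11}.

\begin{defn}[Rules and tags]
  A function $f\colon\F_2^3\to\{0,1\}$ is called \emph{rule $k$}, where
  $k=\sum f(a,b,c)2^{4a+2b+c}$. Its \emph{update} $F_i$ replaces $y_i$
  by $f(y_{i-1},y_i,y_{i+1})$ and leaves the other coordinates alone.
  The word $y_{i-1}y_{i+1}$ is the \emph{context} of the update, and an
  update that changes the state is a \emph{move}. The \emph{tag}
  $t_3t_2t_1t_0$ records what happens to $y_i$ in the contexts $11$,
  $10$, $01$, $00$, in this order: it is set to zero (\tg{0}), set to
  one (\tg{1}), kept (\tg{-}) or flipped (\tg{x}). A rule is
  \emph{invertible} if its tag contains only \tg{-} and \tg{x}.
\end{defn}

\begin{defn}[Dynamics groups]
  A \emph{sweep} is a composition of $F_1,\ldots,F_n$, each used once,
  in some order. Rule $k$ is \emph{$\pi$-independent} if, for each
  $n\geq4$, all sweeps have the same set $P_k$ of periodic states. The
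  restrictions of the $F_i$ to $P_k$, which will be seen to be
  permutations, generate the \emph{dynamics group} $G_k$. We write
  $o_k$ for its number of orbits. The order $c_k$ of $F_iF_{i+1}$ on
  $P_k$ is the \emph{Coxeter label}.
\end{defn}

\begin{defn}[Sets and groups]
  Put $A=11$, $B=000$, $C=111$, $D=010$, $E=101$ and $F=1100$. The set
  of states that avoid the words $X,Y,\ldots$ is $\no_{XY\ldots}$. The
  Fibonacci and Lucas numbers start with $\fib_1=\fib_2=1$ and
  $\luc_1=1$, $\luc_2=3$. The \emph{Lucas group} $\LG_n$ is the group
  that rule $201$ (\tg{---x}) induces on the orbit of $\zer$. For
  $1\leq m\leq n-2$, the \emph{Fibonacci group} $\FG_m^{(\ell)}$ is the
  group it induces on the orbit of the state whose zeros are at
  $\ell,\ldots,\ell+m-1$. Finally, $V\subset\F_2^n$ is the subspace of
  vectors of even weight, on which $\sym_n$ acts by permuting
  coordinates.
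\end{defn}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|c||c|c|c|c|}\hline
rule & tag & $w$ & $P_k$ & rule & tag & $w$ & $P_k$\\ \hline\hline
0, 8 & \tg{00*0} & 11 & $\{\zer\}$ &
  5, 13 & \tg{00*1} & 11 & $\no_{AB}$\\
32, 40 & \tg{x0*0} & 00 & $\{\zer\}$ &
  133, 141 & \tg{-0*1} & 11 & $\no_{AB}\cup\{\one\}$\\
128, 136 & \tg{-0*0} & 11 & $\{\zer,\one\}$ &
  164, 172 & \tg{10*-} & 00 & $\no_{AE}\cup\{\one\}$\\
160, 168 & \tg{10*0} & 00 & $\{\zer,\one\}$ &
  77 & \tg{0--1} & 11 & $\no_{BC}$\\
152 & \tg{-x-0} & 01 & $\{\zer,\one\}$ &
  76 & \tg{0---} & 11 & $\no_{C}$\\
184 & \tg{1x-0} & 01 & $\{\zer,\one\}$ &
  72 & \tg{0--0} & 11 & $\no_{CD}$\\
4, 12 & \tg{00*-} & 11 & $\no_A$ &
  200 & \tg{---0} & 11 & $\no_{D}$\\
132, 140 & \tg{-0*-} & 11 & $\no_A\cup\{\one\}$ &
  232 & \tg{1--0} & 00 & $\no_{DE}$\\ \hline
\end{tabular}\vspace*{2mm}
\caption{Noninvertible rules with $G_k=1$, $c_k=1$ and $o_k=|P_k|$.
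  The symbol \tg{*} means \tg{0} for the first rule of a pair and
  \tg{-} for the second. The column $w$ gives the wall word used in the
  proof.\label{tbl:trivial}}
\end{table}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|c|c|}\hline
rule & tag & $o_k$ & $c_k$ & $G_k$\\ \hline\hline
204 & \tg{----} & $2^n$ & 1 & $1$\\
51 & \tg{xxxx} & 1 & 2 & $\Z_2^n$\\
60 & \tg{xx--} & 2 & 4 & $\SL_n(\F_2)$\\
57 & \tg{xx-x} & 1 & 12 & subgroup of $\alt_{2^n}$\\
54 & \tg{xxx-} & 2 & 12 & subgroup of $\alt_{2^n-1}$\\ \hline
150 & \tg{-xx-} & part (1) & 3 & part (1)\\
105 & \tg{x--x} & part (1) & 3 & part (1)\\ \hline
156 & \tg{-x--} & $|\no_A|+1$ & 6 & part (2)\\
201 & \tg{---x} & $|\no_D|$ & 6 & part (2)\\ \hline
\end{tabular}\vspace*{2mm}
\caption{Invertible rules, for which $P_k=\F_2^n$. The parts are those
  of Theorem~\ref{thm:main}.\label{tbl:invertible}}
\end{table}

\begin{table}[ht]
\small
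\begin{tabular}{|c|c|c|c|c|c|c|}\hline
rule & tag & $w$ & $P_k$ & $o_k$ & $c_k$ & $G_k$\\ \hline\hline
1, 9 & \tg{00*x} & 11 & $\no_A$ & 1 & 6 & $\LG_n$\\
129, 137 & \tg{-0*x} & 11 & $\no_A\cup\{\one\}$ & 2 & 6 & $\LG_n$\\
73 & \tg{0--x} & 11 & $\no_C$ & $|\no_{CD}|$ & 6 & part (2)\\ \hline
28 & \tg{0x--} & 01 & $\no_{BCF}\cup\{\zer\}$ & $|\no_{AB}|+1$ & 2 &
  $\Z_2^n$\\
29 & \tg{0x-1} & 01 & $\no_{BCF}$ & $|\no_{AB}|$ & 2 & $\Z_2^n$\\ \hline
\end{tabular}\vspace*{2mm}
\caption{The seven remaining rules. When $n=4$, rules $28$ and $29$
  have $G_k=1$ and $c_k=1$ instead.\label{tbl:seven}}
\end{table}

\begin{thm}[Classification]\label{thm:main}
  The $41$ rules in Tables~\ref{tbl:trivial}--\ref{tbl:seven} are
  $\pi$-independent, their updates permute $P_k$, and $P_k$, $o_k$,
  $c_k$ and $G_k$ are as listed there and below.
  \begin{enumerate}
  \item If $k=150$ and $2\mid n$, or if $k=105$ and $4\mid n$, then
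    $G_k\cong(V/\langle\one\rangle)\rtimes\sym_n$, of order
    $2^{n-2}n!$, and $o_k=n/2+3$. For all other $n$ these two rules
    have $G_k\cong V\rtimes\sym_n$, of order $2^{n-1}n!$. For odd $n$
    we have $o_{150}=(n+3)/2$ and $o_{105}=2$, and for
    $n\equiv2\pmod4$ we have $o_{105}=n/2$.
  \item There are subdirect embeddings, that is, embeddings which
    project onto every factor,
    \begin{align*}
      G_{156}&\subset\prod_{\ell=1}^n\Bigl(\sym_{n-1}^{(\ell)}\times
        \prod_{m=2}^{n-3}\sym_m^{(\ell)}\Bigr),\\
      G_{201}&\subset\LG_n\times\prod_{\ell=1}^n\prod_{m=3}^{n-2}
        \FG_m^{(\ell)},\\
      G_{73}&\subset\LG_n\times\prod_{\ell=1}^n\Bigl(\FG_{n-2}^{(\ell)}
        \times\prod_{m=3}^{n-5}\FG_m^{(\ell)}\Bigr).
    \end{align*}
    Here $\sym_m^{(\ell)}$ is a copy of $\sym_m$ in which $F_{\ell+a}$
    acts as $(a,a+1)$ for $1\leq a<m$ and the other updates act
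    trivially. The group $G_{73}$ is the projection of $G_{201}$ to the
    factors shown.
  \item The group $\LG_n$ lies in $\sym_{\luc_n}$, and it lies in
    $\alt_{\luc_n}$ when $\fib_{n-1}$ is even.
  \end{enumerate}
\end{thm}

\begin{rem}[The $104$ rules]
  Reversing the circle or exchanging $0$ and $1$ conjugates the updates
  of one rule to those of another, and so transports all of these
  conclusions. In this way the $41$ rules give the $104$ rules
  of~\cite{MMM08}. A computer search reported there shows that none of
  the other $152$ rules is $\pi$-independent. As in~\cite{MMM11}, this
  is how one knows that the list is complete. It plays no part in the
  proof of Theorem~\ref{thm:main}.
\end{rem}

\begin{rem}[Two corrections]
  For even $n$ the orbit counts in part (1) differ from those
  in~\cite{MMM11}. The value $\lfloor n/2\rfloor+2$ given there for
  $o_{150}$ treats the two alternating states as one orbit, but each is
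  fixed (see also~\cite{Ev}). The values of $o_{105}$ are stated there
  without proof. For $n=4$ the stated value is $4$, whereas the four
  rotations of $0011$ are fixed and so there are at least five orbits.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Walls}\label{sec:walls}

\begin{defn}[Runs]
  Take a sweep and one of its periodic states, and carry out the
  updates one at a time, sweep after sweep. We call the resulting
  periodic sequence a \emph{run}. Between successive updates of one
  vertex, every other vertex is updated. Hence:
  \begin{itemize}
  \item[$(*)$] If $y_j=b$ at some time in a run, then each vertex
    $i\neq j$ is updated at some time when $y_j=b$.
  \end{itemize}
\end{defn}

\begin{defn}[Walls]
  Fix a two-letter word $w=w_1w_2$, and let $\bar w$ be obtained by
  flipping both letters. The edge from $i$ to $i+1$ is a \emph{wall} of
  $\y$ if $y_iy_{i+1}=w$. Flipping $y_i$ creates or destroys a wall on
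  its left iff $y_{i-1}=w_1$, and on its right iff $y_{i+1}=w_2$. Thus
  \emph{a move preserves the set of walls iff its context is $\bar w$}.
\end{defn}

\begin{prop}[Walls stand still]\label{prop:walls}
  For each rule in Table~\ref{tbl:trivial} or Table~\ref{tbl:seven},
  with $w$ as listed, the set of walls is constant along every run.
  Equivalently, every move in a run has context $\bar w$.
\end{prop}

\begin{proof}
  By periodicity it suffices that the rule never create a wall, or that
  it never destroy one. The rules with $w=11$ have
  $t_3,t_2,t_1\in\{\tg{0},\tg{-}\}$, so a $0$ next to a $1$ never
  changes and no wall is created. Those with $w=00$ have
  $t_2,t_1,t_0\in\{\tg{0},\tg{-}\}$, so a $0$ next to a $0$ never
  changes and no wall is destroyed. When $w=01$, the moves
  $100\leftrightarrow110$ preserve the walls. The other moves of rules
  $152$ and $184$ are among $010\to000$ and $101\to111$, which create
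  none. The other moves of rules $28$ and $29$ are among the reverses
  of these two, which destroy none.
\end{proof}

The moves in context $\bar w$ are exactly the moves of rule $201$ when
$w=11$, and of rule $156$ when $w=01$. We describe these two invertible
rules together.

\begin{defn}[Rooms]
  Consider rule $201$ with $w=11$ or rule $156$ with $w=01$. If a state
  has walls, deleting these edges cuts the circle into paths, called
  \emph{rooms}. The \emph{length} of a room is its number of vertices.
  A \emph{filling} of a room is a word on it that starts with $w_2$,
  ends with $w_1$ and avoids $w$. The states with given rooms are
  obtained by filling the rooms independently. Since the walls are
  preserved, the end vertices of a room never change. Thus $F_i$
  permutes the fillings of the room containing $i$, regardless of what
  lies outside it. The permutations obtained in this way generate the
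  \emph{group of the room}.
\end{defn}

\begin{prop}[Rooms and their groups]\label{prop:rooms}
  \leavevmode
  \begin{enumerate}
  \item For rule $201$ the possible room lengths are $1,3,4,\ldots,n$.
    A room of length $1$ has one filling. A room of length $m+2\geq3$
    with second vertex $\ell$ has $\fib_m$ fillings and group
    $\FG_m^{(\ell)}$. The states without walls form the single orbit
    $\no_A$.
  \item For rule $156$ the possible room lengths are $2,\ldots,n$. A
    room of length $m+1$ with first vertex $\ell$ has $m$ fillings and
    group $\sym_m^{(\ell)}$, and every sweep permutes these fillings in
    one cycle. The states without walls are the fixed states $\zer$ and
    $\one$.
  \item For both rules, the states with a given nonempty set of walls
    form one orbit. The group induced on a union $X$ of orbits is a
    subdirect product of the groups of the distinct rooms occurring in
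    $X$ and the group induced on the states of $X$ without walls.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) The fillings are $1$ and the words $1v1$, where $v$ has length
  $m\geq1$, begins and ends with $0$, and avoids $11$. Such a $v$ is a
  $0$ followed by a sequence of pieces $0$ and $10$, so there are
  $\fib_m$ choices. The state defining $\FG_m^{(\ell)}$ has one room of
  this kind, and any others have length $1$. Erasing isolated $1$s
  takes every $v$ to $0^m$ and every state of $\no_A$ to $\zer$.

  (2) The fillings are $1^a0^{m+1-a}$ for $1\leq a\leq m$, and for
  $a<m$ the update $F_{\ell+a}$ transposes fillings $a$ and $a+1$. If
  these $m-1$ transpositions are multiplied in any order, each new
  factor joins two different cycles, because they are the edges of a
  path. The product is therefore an $m$-cycle.

  (3) We have just seen that each room group is transitive, and the
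  rooms of a state can be updated separately. This gives the orbits. A
  word in the $F_i$ acts room by room, so it is trivial on $X$ iff it
  is trivial in each of the listed groups. Sending it to the tuple of
  its actions is thus a well-defined embedding, and this maps onto each
  factor by the definition of the factors.
\end{proof}

The four noninvertible rules with $w=01$ have $t_2=\tg{x}$. By
Proposition~\ref{prop:walls} their runs are runs of rule $156$, and so
\emph{in such a run every room passes through all of its fillings}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trivial groups}\label{sec:trivial}

\begin{prop}[Motionless runs]\label{prop:trivial}
  A run of a rule in Table~\ref{tbl:trivial} contains no moves.
\end{prop}

\begin{proof}
  A vertex that moves in a run must move in both directions, and both
  moves have context $\bar w$. So the symbol for that context must be
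  \tg{x}, which leaves only rules $32$, $40$, $152$ and $184$.

  For rules $32$ and $40$, suppose that vertex $i$ makes the move
  $111\to101$. At the next update of $i-1$ we still have
  $y_{i-1}y_i=10$. Since $t_2=t_0=\tg{0}$, that update is a move in a
  context other than $11$, a contradiction.

  For rules $152$ and $184$, suppose that there is a room, with first
  vertex $\ell$. At some time its filling is $10\cdots0$, so by $(*)$
  vertex $\ell$ is updated while $y_{\ell-1}y_\ell y_{\ell+1}=010$.
  Since $t_0=\tg{0}$, this is a move in context $00$, a contradiction.
  Hence the states of the run are constant words, and the context
  $\bar w=10$ does not occur.
\end{proof}

For these rules, then, the periodic states of any sweep are the states
fixed by every $F_i$, and $G_k$ is trivial. The fixed states are read
from the tag. The symbols \tg{0} and \tg{1} forbid $111$ and $101$,
respectively, in position $t_3$, and $010$ and $000$ in position $t_0$,
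while \tg{x} forbids both. If $t_2t_1=\tg{--}$ there is no other
condition. If $t_2t_1=\tg{0*}$, the other condition is that the state
be $\one$ or avoid $11$. For rules $152$ and $184$ both $110$ and $010$
are forbidden, leaving $\zer$ and $\one$. This proves
Table~\ref{tbl:trivial}.

\begin{rem}[Counting states]\label{rem:count}
  The recurrences given in~\cite{MMM11} for the sizes of the sets $\no$
  all follow from one standard formula. A nonconstant state splits
  uniquely into blocks $1^a0^b$ with $a,b\geq1$, and each of our sets
  restricts only which blocks may be used. Let $T(x)$ count the allowed
  blocks by length, and let $e$ be the number of allowed constant
  states. Choosing first the block that covers vertex $1$, with its
  position, shows that the size of the set is the coefficient of $x^n$
  in
  \[
    \frac{xT'}{1-T}+\frac{ex}{1-x}=-\frac{xq'}{q},
    \qquad q=(1-x)^e(1-T).
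  \]
  In each case $q$ is a polynomial, and its coefficients give the
  recurrence.
  \[
  \begin{array}{c|c|c|l}
    \text{set} & T & e & q\\ \hline
    \no_A & x^2/(1-x) & 1 & 1-x-x^2\\
    \no_{AB} & x^2+x^3 & 0 & 1-x^2-x^3\\
    \no_{AE},\ \no_{CD} & x^3/(1-x) & 1 & 1-x-x^3\\
    \no_{BCF} & x^2+2x^3 & 0 & 1-x^2-2x^3\\
    \no_{BC} & (x+x^2)^2 & 0 & 1-x^2-2x^3-x^4\\
    \no_C & (x^2+x^3)/(1-x) & 1 & 1-x-x^2-x^3\\
    \no_D & x^3/(1-x)^2 & 2 & 1-2x+x^2-x^3\\
    \no_{DE} & x^4/(1-x)^2 & 2 & 1-2x+x^2-x^4
  \end{array}
  \]
  In particular, $|\no_A|=\luc_n$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invertible rules}\label{sec:invertible}

For an invertible rule each $F_i^2$ is the identity, so every state is
periodic under every sweep.

All nine Coxeter labels come from one picture. Freeze every coordinate
except $y_i$ and $y_{i+1}$, and view the four resulting states as the
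corners of a square. The update $F_i$ transposes the ends of $\alpha$
horizontal sides, where $\alpha$ is the number of \tg{x}'s in contexts
that start with $y_{i-1}$. Likewise $F_{i+1}$ transposes the ends of
$\beta$ vertical sides, where $\beta$ is the number of \tg{x}'s in
contexts that end with $y_{i+2}$. On this square $F_iF_{i+1}$ has order
$1$ if $\alpha=\beta=0$, order $3$ if $\alpha=\beta=1$, order $4$ if
$\{\alpha,\beta\}=\{1,2\}$, and order $2$ otherwise. Since $n\geq4$,
the values $y_{i-1}$ and $y_{i+2}$ vary independently, and taking least
common multiples gives
\[
\begin{array}{c|cccccc}
  k & 204 & 51 & 60 & 54,\,57 & 105,\,150 & 156,\,201\\ \hline
  \alpha & 0 & 2 & 0,2 & 1,2 & 1 & 0,1\\
  \beta & 0 & 2 & 1 & 1,2 & 1 & 0,1\\
  c_k & 1 & 2 & 4 & 12 & 3 & 6
\end{array}
\]

\subsection*{Rules $204$, $51$, $60$, $57$ and $54$}

Rule $204$ makes no moves. The other four can flip any $0$ that follows
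a $1$, so every nonzero state lies in the orbit of $\one$. The state
$\zer$ joins this orbit if $t_0=\tg{x}$ and is fixed otherwise.

The updates of rule $51$ are the translations by the standard basis
vectors $e_i$, which generate $\Z_2^n$. Those of rule $60$ are the
elementary matrices $I+E_{i,i-1}$. For distinct $i$, $j$, $j-1$ the
commutator of $I+E_{i,j}$ and $I+E_{j,j-1}$ is $I+E_{i,j-1}$. Going
around the circle produces all $I+E_{i,j}$ with $i\neq j$, and by row
reduction these generate $\SL_n(\F_2)$. An update of rule $57$ or $54$
consists of $3\cdot2^{n-3}$ transpositions and is therefore even. Since
rule $54$ fixes $\zer$, this gives both inclusions in
Table~\ref{tbl:invertible}.

\subsection*{Rules $150$ and $105$}

Here $F_i$ adds $y_{i-1}+y_{i+1}+\varepsilon$ to $y_i$, where
$\varepsilon=0$ for rule $150$ and $\varepsilon=1$ for rule $105$.
Introduce the following coordinates modulo $2$:
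\[
  u_j=y_{j-1}+y_j+\varepsilon j\quad(1\leq j\leq n),\qquad z=y_n.
\]
They identify the set of states with $H\times\F_2$, where $H$ is the
coset of $V$ on which the weight $|u|$ has the parity of
$s=\varepsilon n(n+1)/2$. For $i<n$ the quantity added to $y_i$ is
$u_i+u_{i+1}$, and it is added to $u_i$ and $u_{i+1}$. For $i=n$ it is
$u_n+u_1+\varepsilon n$, and it is added to $u_n$, $u_1$ and $z$.
Writing $\tau_i=(i,i+1)$, $\tau_n=(n,1)$ and $r=e_1+e_n$, we obtain
\begin{equation}\label{eq:parity}
  F_i(u,z)=(\tau_iu,\,z)\quad(i<n),\qquad
  F_n(u,z)=(\tau_nu+\varepsilon n\,r,\;z+r\cdot u+\varepsilon n).
\end{equation}
The elements $\tau_1,\ldots,\tau_{n-1}$ and $r\tau_n$ generate
$W=V\rtimes\sym_n$, because the permutations of $r$ span $V$. Note also
that $\sym_n$ acts faithfully on $V$, that $V$ is the set of
differences of elements of $H$, and that $V^\perp=\{\zer,\one\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
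  Suppose first that $\varepsilon n$ is even. Let $W$ act on
  $H\times\F_2$ by
  \[
    v\sigma\colon(u,z)\mapsto(\sigma u,\;z+v\cdot\sigma u)
    \qquad(v\in V,\ \sigma\in\sym_n).
  \]
  This is an action because permutations preserve the dot product, and
  by~\eqref{eq:parity} the generators of $W$ act as $F_1,\ldots,F_n$.
  An element $v\sigma$ acts trivially iff $\sigma=1$ and $v\perp H$.
  The only candidate for $v$ besides $\zer$ is $\one$, which lies in
  $V$ iff $n$ is even and is orthogonal to $H$ iff $s$ is even. Hence
  $G_k\cong W/\langle\one\rangle$ if $n$ and $s$ are both even, and
  $G_k\cong W$ otherwise. The first case is $2\mid n$ for rule $150$
  and $4\mid n$ for rule $105$.

  The action permutes the coordinates of $u$ arbitrarily, and it can
  change $z$ unless $u$ is constant. So $o_k$ is the number of weights
  that occur in $H$ plus the number of constant vectors in $H$. This is
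  $(n+1)/2+1$ for odd $n$. For even $n$ it is $(n/2+1)+2$ if $s$ is
  even and $n/2$ if $s$ is odd.

  Now suppose that $\varepsilon n$ is odd. Then $F_n$ does nothing if
  $u_1\neq u_n$, and otherwise it flips $u_1$, $u_n$ and $z$. Thus
  $z+\lfloor|u|/2\rfloor$ modulo $2$ is invariant under all updates.
  Each of its two level sets is identified with $H$ by forgetting $z$.
  By~\eqref{eq:parity}, the updates act on both copies of $H$ as the
  generators of $W$ do in the affine action $u\mapsto\sigma u+v$. This
  action is faithful and transitive, so $G_{105}\cong W$ and
  $o_{105}=2$. The states $\zer$ and $\one$ differ only in $z$, and
  therefore represent the two orbits.
\end{proof}

\subsection*{Rules $156$ and $201$}

Apply Proposition~\ref{prop:rooms} with $X=\F_2^n$. A path with a
possible room length occurs as a room iff the rest of the circle, which
may be empty, can be divided into rooms. For rule $201$ this is always
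so, and for rule $156$ it fails only when exactly one vertex remains.
Discarding the rooms that have just one filling gives the first two
embeddings of Theorem~\ref{thm:main}(2).

Each orbit has a unique state with the fewest $1$s. These states form
$\no_A\cup\{\one\}$ for rule $156$ and $\no_D$ for rule $201$, which
gives $o_{156}$ and $o_{201}$.

Finally, $\LG_n$ acts on the $\luc_n$ states of $\no_A$. The
transpositions of $F_i$ on this set correspond to the words
$y_{i+1}\cdots y_{i-1}$ of length $n-1$ that avoid $11$ and begin and
end with $0$. We counted $\fib_{n-1}$ such words in the proof of
Proposition~\ref{prop:rooms}, and Theorem~\ref{thm:main}(3) follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Seven remaining rules}\label{sec:seven}

For a rule in Table~\ref{tbl:seven}, let $X$ be the set listed as
$P_k$. We show that every run lies in $X$, that $X$ is a union of
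orbits of rule $201$ or $156$, and that rule $k$ agrees with this
invertible rule on $X$. Every update then permutes $X$, so $X$ is the
periodic set of every sweep, and Proposition~\ref{prop:rooms}(3)
describes $G_k$.

\subsection*{Rules $1$, $9$, $129$, $137$ and $73$}

The positions of the triples $111$ and $110$ are determined by the
walls. In a run these triples therefore stay in place, even when their
middle vertex is updated. So a run avoids $111$ if $t_3=\tg{0}$ and
avoids $110$ if $t_2=\tg{0}$, which says that it lies in $X$. The set
$X$ is defined by conditions on the walls, so it is a union of orbits
of rule $201$. Rule $k$ differs from rule $201$ at $111$, $110$ or
$011$ when $t_3$, $t_2$ or $t_1$, respectively, is \tg{0}, and nowhere
else. No triple at which they differ occurs in $X$.

For the first four rules $X$ is the orbit $\no_A$, with or without the
fixed state $\one$, and the group is $\LG_n$. For rule $73$ the set
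$X=\no_C$ consists of the states with no room of length $1$. A room of
length $m+2$ then occurs iff the number $n-m-2$ of remaining vertices
is zero or at least $3$, that is, iff $m=n-2$ or $m\leq n-5$. This
completes Theorem~\ref{thm:main}(2). The orbits are represented by
$\no_D\cap X=\no_{CD}$.

In all five cases $c_k$ divides $c_{201}=6$. Under $F_iF_{i+1}$ the
state $\zer$ has period $3$ and the state $e_{i-1}$ has period $2$.
Both lie in $\no_A$, so $c_k=6$.

\subsection*{Rules $28$ and $29$}

Suppose that a run has a room of length at least $4$, with first vertex
$\ell$. This room passes through all of its fillings, so at some time
$y_{\ell+2}=1$, and by $(*)$ vertex $\ell+1$ is updated at such a time.
The filling then begins with $111$, and $t_3=\tg{0}$ forces a move in
context $11$, contrary to Proposition~\ref{prop:walls}. Hence all rooms
have length $2$ or $3$, with fillings $10$, $100$ or $110$. The states
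made of these are exactly those of $\no_{BCF}$. A run without walls has
no context $10$ and hence no moves. It consists of a fixed constant
state, which is $\zer$ for rule $28$ and does not exist for rule $29$.

Thus every run lies in $X$, which is a union of orbits of rule $156$.
The rules agree with rule $156$ on $X$, since rule $28$ differs from it
only at $111$, and rule $29$ only at $111$ and $000$. The orbits in
$\no_{BCF}$ are represented by $\no_{AB}$. The only nontrivial room
groups are the groups $\sym_2^{(\ell)}$ of the rooms of length $3$.
These rooms occur iff $n-3$ is a sum of $2$s and $3$s, that is, iff
$n\geq5$. Since $F_{\ell+1}$ generates $\sym_2^{(\ell)}$ and is trivial
in the other factors, $G_k\cong\Z_2^n$ and $c_k=2$ for $n\geq5$, while
$G_k$ is trivial for $n=4$. This finishes the proof of
Theorem~\ref{thm:main}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}

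Besides the classification, \cite{MMM11} contains computed group orders
for small $n$ and conjectures that the Fibonacci groups, the Lucas
groups, $G_{57}$ and $G_{54}$ are full symmetric or alternating groups.
These conjectures are not part of the theorem proved there, and we have
neither used nor proved them. The Fibonacci and Lucas groups are the
toggle groups of the independent sets of paths and cycles. Such groups
are treated for connected graphs by Striker~\cite{St}, and Numata and
Yamanouchi~\cite{NY} showed that a path gives the full symmetric group.
The conjecture for rule $57$ was settled by Salo~\cite{Sa}.

The proof above explains why the $104$ rules are $\pi$-independent:
each is either invertible or has a wall word that confines its runs to
a single kind of move. It would be good to have an equally short
argument, free of computation, that excludes the other $152$ rules.

\end{document}
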